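\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\begin{document}

\title{Unbounded Fermi acceleration in the matter wave soliton bouncer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bright soliton of the Gross-Pitaevskii equation falling on an ideal oscillating mirror is described by a Zakharov-Shabat eigenvalue, which obeys an exact equation of motion. For fast impacts this gives Newton's law and the bouncing ball map with rigorous error bounds. Two consequences are proved for a mirror at height $\varepsilon\sin\Omega t$, gravity $\alpha$ and large norm $N$. At every amplitude above the threshold of the classical accelerator mode, the speed of the soliton can be multiplied by $\exp(cN^{3/2})$. At the amplitudes $\varepsilon\Omega^2=\alpha(1+\pi^2k^2/4)^{1/2}$, $k=1,2,\dots$, there is a solution that converges in $L^2$ to a single soliton whose energy grows linearly in time forever.
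\end{abstract}
\maketitle

\section{Introduction}

Gravity and a horizontal mirror form one of the simplest traps for matter waves. It has been realized with Bose-Einstein condensates \cite{bongs} and with neutrons \cite{nesv}. If the mirror vibrates, the trap becomes a model of Fermi acceleration \cite{fermi}, and Pustyl'nikov proved that a classical ball can then gain speed without limit \cite{pust}. Acceleration of linear wave packets in this system was studied in \cite{saif}.

Benseghir, Wan Abdullah, Baizakov and Abdullaev \cite{source} replaced the ball by a bright soliton of the Gross-Pitaevskii equation (GPE). Their main result is a pair of variational equations for its height and width above a delta barrier. These agree qualitatively with simulations, in which a vibrating mirror supplies energy for a limited time. The authors named inelastic impacts and tunneling among the obstacles to true Fermi acceleration. Resonances and chaos in a related reduced equation were analyzed by Khamrakulov \cite{kham}. Neither reduction has an error estimate or accounts for radiation.

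Rigorous results on soliton motion are available for smooth, slowly varying or weak potentials over long finite times \cite{fgjs,hz,bm}, for stochastic acceleration in a scaling limit \cite{ass}, and for one fast collision with a delta barrier \cite{hmz}. Fermi acceleration requires control of infinitely many collisions, while the radiation stays in the cavity and keeps returning to the soliton. We know of no earlier proof that a soliton can survive this process.

In this work we replace the variational equations by an exact equation for a spectral parameter and derive from it equations of motion with error bounds. The central estimate says that an impact at speed $v$ adds to the amplitude of the radiation at most a constant times $1/v$. The leading term vanishes if the mirror is in free fall at that moment. Using this, we prove unbounded Fermi acceleration for the full GPE with a sinusoidal mirror. We treat the ideal mirror of \cite{source}, since a delta barrier of fixed strength transmits fast solitons \cite{hmz}. The variational equations have no limit in this case, because their equilibrium height diverges with the strength of the barrier.

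Section II presents the model and the exact equation. The equations of motion and their error bounds are derived in Sec.~III. Fermi acceleration is proved in Sec.~IV, and Sec.~V lists the conclusions and what remains open.

\section{The model and main equations}

In the gravitational units of \cite{source}, a condensate above an ideal mirror at height $f(t)$ obeys
\begin{equation}\label{gpe}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi-\alpha x\psi=0,\qquad x>f(t),\qquad \psi(f(t),t)=0 .
\end{equation}
Here $\alpha>0$, and $f$ is smooth and periodic, possibly constant. We write the norm as $N=\int|\psi|^2dx=2\mu$ and assume $\mu\ge1$. Put $y=x-f(t)$ and $\psi=u\exp[i\dot fy+i\int^t(\dot f^2/2-\alpha f)dt]$, and continue $u$ as an odd function of $y$. Then
\begin{equation}\label{main}
iu_t+\tfrac12u_{yy}+|u|^2u=g(t)|y|u,\qquad g=\alpha+\ddot f .
\end{equation}
As usual, the wall acts as an image soliton of opposite sign \cite{cornish}, and we set
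\begin{equation}
Q_{z,p,\theta}=\mu\sech[\mu(y-z)]\,e^{ip(y-z)+i\theta},\qquad U_{z,p,\theta}=Q_{z,p,\theta}-Q_{-z,-p,\theta}.
\end{equation}
The symbol $\|\cdot\|$ denotes the $L^2(\mathbb R)$ norm, so $\|u\|^2=2N$. The substitution $u=\mu\tilde u(\mu y,\mu^2t)$, $\tilde g=\mu^{-3}g$ reduces the problem to $\mu=1$ and preserves the bound $|g|\le G$. We take $\mu=1$ until the end of Sec.~III, and constants there depend only on $G$.

The potential in (\ref{main}) differs from $g\sqrt{1+y^2}$ by a bounded Lipschitz function. The Strichartz estimates for potentials with bounded second and higher derivatives therefore apply, with the difference treated as a source \cite{fujiwara,carles}. For $L^2$ data they give a unique global solution in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$. It depends continuously on the data, conserves the norm and the parity, and satisfies
\begin{equation}\label{str}
\int_t^{t+1}\|u\|_\infty^4\,dt'\le C .
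\end{equation}
The property $u_y,yu\in L^2$ persists, and solutions that have it will be called regular. By local smoothing \cite{yajima}, on bounded time intervals the norm of $u$ in $L^2_tH^{1/2}_{\rm loc}$ is also bounded in terms of $\|u\|$.

With $\sigma_3={\rm diag}(1,-1)$, we write the Zakharov-Shabat problem \cite{zs} as
\begin{equation}\label{zs}
L(q)\phi=\kappa\phi,\qquad L(q)=-2i\sigma_3\partial_y+2iW(q),\qquad W(q)=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad \kappa=p-i\eta .
\end{equation}
Three standard facts will be used \cite{zs,ft}.
\begin{itemize}
\item The spectrum of $L(Q_{z,p,\theta})$ in the lower half-plane is the simple eigenvalue $p-i$. For $Q_{0,0,0}=S\equiv\sech y$ its eigenfunction is $i2^{-1/2}S\,(e^{-y/2},-e^{y/2})$.
\item Eigenvalues are conserved by Eq.~(\ref{main}) with $g=0$.
\item The trace formula gives $\|q\|^2\ge2\sum_j\eta_j$, the sum being over eigenvalues in the lower half-plane. By continuity of isolated eigenvalues this extends to $q\in L^2$.
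\end{itemize}
Direct substitution shows that $L(e^{-i\Phi(y)}q)$ is unitarily equivalent to $L(q)-\Phi'$. It also shows that the reflection $q(y)\to-q(-y)$ sends $\kappa$ to $-\bar\kappa$.

The operator $L$ is symmetric for the bilinear form $\int(\phi_1\varphi_2+\phi_2\varphi_1)dy$. A simple eigenvalue, with eigenfunction normalized by $\int\phi_1\phi_2\,dy=1$, therefore varies along a path $q(t)$ as
\begin{equation}\label{var}
\dot\kappa=i\int(\phi_2^2\,q_t+\phi_1^2\,\bar q_t)\,dy .
\end{equation}
This is the basic formula of soliton perturbation theory \cite{km}. It applies to regular solutions, since $u_t\in H^{-1}$ and $\phi_j^2\in H^1$. Using $(\phi_1\phi_2)_y=u\phi_2^2-\bar u\phi_1^2$ we obtain the exact equation of motion
\begin{equation}\label{exact}
\dot\kappa=-g(t)\int\sgn(y)\,\phi_1\phi_2\,dy .
\end{equation}
Without the mirror it reduces to the law $\dot\kappa=-g$ of Chen and Liu \cite{chen}. The eigenfunction is localized at the soliton. Hence radiation that strikes the mirror while the soliton is far away has almost no effect on $\kappa$.

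\section{Equations of motion with error bounds}

We first need control of the eigenvalue that remains uniform while the soliton overlaps its image.

\medskip\noindent{\bf Lemma 1.} {\it There are $\rho_0>0$ and $\nu\in(0,1/4)$ with the following property. Let $q=Q_{z,p,\theta}+\lambda Q_{z',p',\theta'}+r$ with $|\lambda|\le1$, let $s\in\mathbb C$, and suppose that $\rho=\|r\|+|\lambda|/|p'-p|+|s|\le\rho_0$. Then $L(q)-s\sgn y$ has exactly one eigenvalue in the disc $|\kappa-p+i|<1/2$. It is simple, analytic in $s$ and smooth in $r$, and}
\begin{equation}\label{eig}
|\kappa-p+i|\le C\rho,\qquad |\phi|\le Ce^{-\nu|y-z|},\qquad |\phi_1\phi_2-\tfrac12\sech^2(y-z)|\le C\rho\,e^{-2\nu|y-z|}.
\end{equation}

\noindent{\it Proof.} A translation and a gauge transformation make $z=p=\theta=0$; the term with $s$ remains a bounded perturbation. Let $q_2$ be the second soliton, including the factor $\lambda$, and put $K=W(q_2)/(ip')$. Then $K=O(\rho)$ and $\sigma_3K_y=W(q_2)+O(\rho)$ uniformly in $y$. The term $K_y$ thus cancels the oscillating potential:
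\[
(1+K)^{-1}[L(q)-s\sgn](1+K)=L(S)+O(\rho)\qquad\text{as operators }H^1\to L^2 .
\]
Analytic perturbation theory \cite{kato} gives the statements on $\kappa$. Now conjugate with $e^{\nu|y|}$ as well. The unperturbed operator becomes $L(S)+2i\nu\sigma_3\sgn y$. For small fixed $\nu$ its only eigenvalue in the disc is still $-i$, with the weighted soliton eigenfunction. The perturbed eigenvector differs from this by $O(\rho)$ in $H^1\subset L^\infty$. Undoing both conjugations gives (\ref{eig}). $\Box$

\medskip
For $q=e^{ip\xi+i\theta}[S(\xi)+r(\xi)]$, where $\xi=y-z$ and $r=r_1+ir_2$, Eq.~(\ref{var}) gives
\begin{equation}\label{lin}
\kappa=p-i-\int(S'r_2+iSr_1)\,d\xi+O(\|r\|^2).
\end{equation}
The next lemma bounds the radiation by the norm that the eigenvalue does not account for. The use of the B\"acklund transformation for this purpose is due to Mizumachi and Pelinovsky \cite{mp}; see also \cite{kt}.

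\medskip\noindent{\bf Lemma 2.} {\it If $q$ is sufficiently close in $L^2$ to a soliton $Q$ and $\kappa=p-i\eta$ is its eigenvalue, then}
\[
\inf_{z,\theta}\|q-Q_{z,p,\theta}\|\le C(\|q\|^2-2\eta)^{1/2}+C|1-\eta| .
\]
{\it Proof.} By density we may assume that $q$ has compact support. Put
\[
\tilde q=q+2\eta\,\phi_1\bar\phi_2/|\phi|^2,\qquad H=(|\phi_1|^2-|\phi_2|^2)/|\phi|^2,\qquad h=\phi_1/\phi_2 .
\]
Equation (\ref{zs}) gives
\[
|\tilde q|^2=|q|^2+\eta H_y,\qquad h_y=(ip-\eta)h+\tilde q+\bar{\tilde q}h^2 .
\]
Since $H(\pm\infty)=\mp1$, we have $\|\tilde q\|^2=\|q\|^2-2\eta$, which is small. Choose $z$ with $H(z)=0$ and write $h(z)=-e^{i\theta}$. As long as $|h|\le2$, Duhamel's formula and Young's inequality bound $h+e^{i\theta+(ip-\eta)(y-z)}$ by $C\|\tilde q\|$ in $L^2\cap L^\infty$ on $y>z$. Hence $|h|\le2$ persists. The same argument applies to $1/h$ on $y<z$. Finally, $q-\tilde q=-2\eta h/(1+|h|^2)$ is a Lipschitz function both of $h$ and of $1/h$. So $q$ lies within $C\|\tilde q\|$ of $\eta\sech[\eta(y-z)]e^{ip(y-z)+i\theta}$. $\Box$

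\medskip
We can now define the parameters of the soliton. An odd $u$ with $\|u\|^2=4$ is called \emph{airborne} if $\|u-U_{z',p',\theta'}\|\le\rho$ for some parameters, with $\rho$ and $e^{-z'}$ below a small fixed constant. Fix a smooth cutoff $0\le\chi\le1$, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. Let $\kappa=p-i\eta$ be the eigenvalue of $q=\chi u$ given by Lemma 1, and put
\[
\delta=(1-\eta)^{1/2}.
\]
Thus $\delta^2$ is the fraction of atoms outside the soliton. Both $\|q\|^2-2\eta$ and $\int_0^1(1-\chi^2)|u|^2dy$ are nonnegative, and their sum is $2\delta^2$. By Lemma 2 and the implicit function theorem we can choose $z,\theta$ so that
\begin{equation}\label{orth}
q=e^{ip\xi+i\theta}(S+r),\qquad \int\xi Sr_1\,d\xi=\int Sr_2\,d\xi=0,\qquad \|r\|\le C\delta .
\end{equation}
The constants are uniform in $p$, as is seen by using $\theta-pz$ in place of $\theta$. Moreover,
\begin{equation}\label{equiv}
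\|u-U_{z,p,\theta}\|\le C\delta,\qquad |z-z'|+|p-p'|+\delta\le C(\rho+e^{-z'}).
\end{equation}
The last bound on $\delta$ holds because, by (\ref{lin}), $\|q\|^2-2\eta$ vanishes to second order at a soliton.

\medskip\noindent{\bf Theorem 1.} {\it There are positive constants $\delta_*,z_*,v_*,C$ such that the following holds for regular odd solutions with $\|u\|^2=4$, in both directions of time.

{\rm(a) Flight.} An airborne solution stays airborne while $\delta\le\delta_*$ and $z\ge z_*$. With $M=1+\|u\|_\infty$ and $E=M(1+|p|)e^{-2\nu z}$,
\begin{equation}\label{flight}
|\dot\kappa+g|\le CE,\qquad |\dot z-p|\le C(M\delta^2+E).
\end{equation}

{\rm(b) Impact.} Let $u(t_{\rm i})$ be airborne with $\delta_{\rm i}\le\delta_*$. On an interval $J$ of length $2$ with ends $t_{\rm i},t_{\rm f}$, let
\begin{equation}\label{newton}
\ddot Z=-g(t)\tanh Z,\qquad Z(t_{\rm i})=z_{\rm i},\qquad \dot Z(t_{\rm i})=p_{\rm i}.
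\end{equation}
Suppose that $|\dot Z|\ge v\ge v_*$ on $J$, $Z(t_{\rm i})\ge v/2$ and $Z(t_{\rm f})\le-v/2$. Put $\rho=\delta_{\rm i}+1/v$ and $\Gamma=\int_J|g|e^{-\nu|Z|}dt$. Then $\|u-U_{Z,\dot Z,\theta(t)}\|\le C\rho$ on $J$ for a suitable phase, $u(t_{\rm f})$ is airborne, and}
\begin{equation}\label{impact}
|z_{\rm f}+Z(t_{\rm f})|\le C\rho,\qquad |p_{\rm f}+\dot Z(t_{\rm f})|\le C\rho\Gamma+Ce^{-\nu v},\qquad |\delta_{\rm f}-\delta_{\rm i}|\le C\Gamma+Ce^{-\nu v/2}.
\end{equation}

\noindent{\it Proof of (a).} The first statement follows from (\ref{equiv}) by continuity. The function $q=\chi u$ satisfies
\[
iq_t+\tfrac12q_{yy}+|q|^2q=gyq+F,\qquad F=\chi'u_y+\tfrac12\chi''u+(\chi^3-\chi)|u|^2u ,
\]
where $F$ is supported in $[0,1]$. By (\ref{var}), $\dot\kappa+g=\int(F\phi_2^2-\bar F\phi_1^2)dy$. We move the derivative off $u$ and use $|\phi_y|\le(|\kappa|+|q|)|\phi|$ together with (\ref{eig}). This gives the first bound in (\ref{flight}).

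The second follows from modulation theory \cite{weinstein}. The profile $\Psi=S+r$ obeys
\[
i\Psi_t+\tfrac12\Psi_{\xi\xi}+|\Psi|^2\Psi-\tfrac12\Psi=im_1\Psi_\xi+(m_2\xi+m_3)\Psi+e^{-ip\xi-i\theta}F ,
\]
where $m_1=\dot z-p$, $m_2=\dot p+g=O(E)$, and $m_3$ is real. Integrate the real part against $S$. By (\ref{orth}) the time derivative drops out, and
\[
|m_3|\le C(M\delta+\delta|m_1|+E).
\]
Next integrate the imaginary part against $\xi S$. Since $(\frac12\partial_\xi^2+S^2-\frac12)(\xi S)=S'$, the term linear in $r$ on the left is $\int S'r_2\,d\xi$. It is $O(\delta^2)$ by (\ref{lin}), because $p={\rm Re}\,\kappa$. As $\int\xi SS'd\xi=-1$, we get
\[
|m_1|\le C(M\delta^2+\delta|m_1|+\delta|m_3|+E).
\]
For small $\delta$ these two inequalities give the claim.

\medskip\noindent{\it Proof of (b).} Choose $\dot\theta=(\dot Z^2+1)/2-g|Z|$. Inserted in (\ref{main}), $Q_{Z,\dot Z,\theta}$ leaves the residual $g[(y-Z)\tanh Z+|Z|-|y|]Q$. Its norm is at most $Ce^{-|Z|}$, and so is that of the cubic cross terms with the image. Therefore $U=U_{Z,\dot Z,\theta}$ satisfies
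\[
\Big|\frac{d}{dt}\|u-U\|\Big|\le CM^2\|u-U\|+Ce^{-|Z|}.
\]
Gronwall's inequality and (\ref{str}) give $\|u-U\|\le C\rho$. With (\ref{equiv}) this proves the first bound in (\ref{impact}).

By Lemma 1, the full operator $L(u)$ has an eigenvalue $\kappa(t)$ near $\dot Z-i$ throughout $J$. At $t_{\rm i}$ it differs from the eigenvalue of $\chi u$ by $O(e^{-\nu v})$. To see this, apply (\ref{var}) and (\ref{eig}) along the path $\chi u+\lambda(1-\chi)u$, $0\le\lambda\le1$. By reflection, the same is true of $-\bar\kappa$ at $t_{\rm f}$.

The functions $\phi_1\phi_2$ and $\frac12\sech^2(y-Z)$ both have integral one. In their difference we may therefore replace $\sgn y$ by $\sgn y-\sgn Z$, which vanishes for $|y-Z|<|Z|$. Equations (\ref{exact}) and (\ref{eig}) then give
\[
\dot\kappa=-g\tanh Z+O(|g|\rho\,e^{-2\nu|Z|}).
\]
The real part yields the second bound in (\ref{impact}).

For the third, fix $t$ and let $\kappa(s)$ be the eigenvalue of $L(u)-s\sgn y$. For complex $s$ in a fixed disc $|s|\le2s_0$,
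\[
\kappa'(s)=-\int\sgn(y)\,\phi_1\phi_2\,dy=-\sgn Z+O(e^{-2\nu|Z|}).
\]
Put $D(s)=1+{\rm Im}\,\kappa(s)$ for real $|s|\le s_0$. By Cauchy's estimate, $|D'|$ and $|D''|$ are at most $m=Ce^{-2\nu|Z|}$.

For real $s$, the numbers $\kappa(s)$ and $-\overline{\kappa(s)}$ are distinct eigenvalues for the odd potential $e^{-is|y|}u$, whose squared norm is $4$. The trace inequality thus gives $D(s)\ge0$. We now use Glaeser's argument for nonnegative functions \cite{glaeser}. Taylor's formula gives $|D'(0)|\le D(0)/s+ms/2$ for $0<s\le s_0$. If $\sqrt{D(0)/m}\le s_0$, we let $s$ tend to this value. Otherwise we use $|D'(0)|\le m$. In both cases $|D'(0)|\le C\sqrt{mD(0)}$.

By (\ref{exact}), the time derivative of $D(0)=1-\eta$ is $gD'(0)$. Hence
\[
|\dot\eta|\le C|g|\,e^{-\nu|Z|}\sqrt{1-\eta},
\]
and integration over $J$ completes the proof. $\Box$

\medskip
Equations (\ref{flight})--(\ref{impact}) take the place of the variational system of \cite{source}. The last bound is additive: the radiation already present is not multiplied by a constant at an impact.

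We now restore $\mu$, defining $z,p,\delta$ by rescaling. In flight, $\delta$ and $p+\int g\,dt$ are constant up to exponentially small terms. By (\ref{str}), during a time $T\ge\mu^{-2}$ the height departs from $\int p\,dt$ by at most $C\mu\delta^2T$. An impact occupies a time $2\mu^{-2}$ and follows $\ddot Z=-g\tanh\mu Z$. Its errors in $z$, $p$ and $\delta$ are, respectively,
\begin{equation}\label{scaled}
\frac{C\rho}{\mu},\qquad C\mu\rho\Gamma,\qquad C\Gamma,\qquad\text{where}\quad \rho=\delta_{\rm i}+\frac{\mu}{v},\quad \Gamma=\frac1\mu\int_J|g|e^{-\nu\mu|Z|}dt .
\end{equation}
In what follows, flights have duration and speed $O(v)$ and stay above a height of order $v\mu^{-2}$. For fixed $\mu$ the omitted terms are then exponentially small in $v$, and we absorb them in the other errors.

\section{Fermi acceleration of a matter wave soliton}

Constants in this section depend on $f$ and $\alpha$. Dependence on $\mu$ is indicated. For an airborne soliton define
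\[
w=[(p+\dot f)^2+2\alpha(z+f)]^{1/2},\qquad \tau=t+(p+\dot f+w)/\alpha .
\]
A point mass with the same position and velocity would fall through $x=0$ at time $\tau$ with speed $w$.

\medskip\noindent{\bf Corollary.} {\it Let a regular solution be airborne with $\delta\le\delta_*/2$, $w\ge w_0(\mu)$ and $z\ge2w$. Then the soliton is reflected, and at any instant of the next flight at which $z\ge2w$,}
\begin{equation}\label{map}
w'=w+2\dot f(\tau)+e_1,\qquad \tau'=\tau+\frac{2w'}{\alpha}+e_2,\qquad \delta'\le\delta+\frac{C}{\mu^2w},\qquad |e_j|\le C\mu\delta^2+\frac{C_\mu}{w}.
\end{equation}

\noindent{\it Proof.} In flight, $p+\dot f+\alpha t$ is constant and $d(w^2)/dt=2\alpha(\dot z-p)$, up to exponentially small terms. A flight lasts $O(w)$, so $w$ and $\tau$ drift by $O(\mu\delta^2)$. When $z$ has dropped to $w\mu^{-2}$ we apply Theorem 1(b) with $v=w-O(1)$. Here $\Gamma\le C/(\mu^2w)$. The errors (\ref{scaled}), together with the replacement of $\tanh\mu Z$ by $\sgn Z$, change the final velocity by $O_\mu(1/w)$ and the final height by $O_\mu(1)$. They therefore change $w$ and $\tau$ by $O_\mu(1/w)$. What remains is the elastic reflection of a point mass at time $\tau+O(1/w)$ and height $O(1)$, which gives (\ref{map}). $\Box$

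\medskip
In particular $|w'-w|\le C_\mu$. For any drive, including a fixed mirror, a fast soliton with $\delta_0\le\delta_*/4$ therefore survives at least $c_\mu w$ impacts, and $\delta\le\delta_0+Cn/(\mu^2w)$ after $n$ of them.

We recall Pustyl'nikov's accelerating orbit \cite{pust}. Let $\Theta$ be a multiple of the period of $f$, and suppose that
\begin{equation}\label{res}
\dot f(t_*)=\alpha\Theta/4 .
\end{equation}
Put $t_n=t_*+\Theta n(n-1)/2$. For large $n$ and $t_n\le t\le t_{n+1}$ let
\begin{equation}
z^0(t)=(-1)^n\Big[f(t_*)-f(t)+\frac\alpha2(t-t_n)(t_{n+1}-t)\Big].
\end{equation}
This is a $C^1$ solution of $\ddot z^0=-g\sgn z^0$, and $|z^0|$ is the height of a ball above the mirror. The impact speeds are $v_n=\alpha\Theta(n-\frac12)/2$, and the energy per unit mass is asymptotic to $\alpha^2\Theta t/4$.

For $f=\varepsilon\sin\Omega t$ and $\Theta=2\pi k/\Omega$, condition (\ref{res}) reads $\varepsilon\Omega^2\cos\Omega t_*=\pi k\alpha/2$. Whenever $\varepsilon\Omega^2>\pi\alpha/2$, it has a solution with $k=1$ and $\ddot f(t_*)>0$.

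\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{res}) and $\ddot f(t_*)>0$. There is $c>0$ such that, for large $\mu$ and all $n_0\ge n_0(\mu)$, some regular solution has the following behavior. It starts in flight number $n_0$ as a single soliton (a normalized $U$). In every flight with $n_0\le n\le n_0\exp(c\mu^{3/2})$ it has $w=\alpha\Theta n/2+O(1)$ and $\delta\le C\mu^{-1/2}$.}

\medskip\noindent{\it Proof.} At the time $(t_n+t_{n+1})/2$ put ${\bf x}_n=(\tau-t_{n+1},\,w-\alpha\Theta n/2)$. While ${\bf x}_n$ is small, (\ref{map}) gives
\[
{\bf x}_{n+1}={\cal T}({\bf x}_n)+O(\mu\delta_n^2)+O_\mu(1/n).
\]
Here ${\cal T}$ is a smooth area preserving map, independent of $\mu$ and $n$, which fixes the origin. Its linearization has trace $2+4\ddot f(t_*)/\alpha>2$. In unstable and stable coordinates take a small square $|x^u|,|x^s|\le r_0$. The map ${\cal T}$ sends it into the strip $|x^s|<r_0$, and sends the sides $x^u=\pm r_0$ into $\pm x^u>r_0$, with a fixed margin.

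The initial value of $\delta$ is exponentially small in $n_0$. Summing the third relation in (\ref{map}) gives $\delta_n\le C\mu^{-2}[1+\ln(n/n_0)]$. In the stated range $\mu\delta_n^2\le Cc^2$ for large $\mu$. So the errors are within the margin if $c$ is small and $n_0$ is large.

Take a continuous one-parameter family of initial solitons for which ${\bf x}_{n_0}$ crosses the square from $x^u=-r_0$ to $x^u=r_0$. Suppose ${\bf x}_n$ crosses it on a closed parameter interval. By continuity of the flow, ${\bf x}_{n+1}$ then does so on a closed subinterval. Any point of the last interval gives the required solution. $\Box$

\medskip
This argument stops because $\sum\Gamma_n$ diverges like $\sum1/n$. The divergence disappears if $g(t_*)=0$, that is, if the mirror is in free fall at the impacts. The trace then equals $-2$, so hyperbolicity is lost and the nonlinear terms must control the motion. The following is our main result.

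\medskip\noindent{\bf Theorem 3.} {\it Assume (\ref{res}) and, with $g_1=\dot g(t_*)$ and $g_2=\ddot g(t_*)$,
\begin{equation}\label{tuned}
\ddot f(t_*)=-\alpha,\qquad 3g_1^2+\alpha g_2>0 .
\end{equation}
For every sufficiently large $N$, Eq.~(\ref{main}) has a global odd solution with $\|u\|^2=2N$ such that, for all large $t$,
\begin{equation}\label{final}
\min_{|\zeta|\le C_N,\ \theta}\big\|u(t)-U_{z^0(t)+\zeta,\,\dot z^0(t),\,\theta}\big\|\le C_N\,t^{-1/2}.
\end{equation}
The hypotheses hold for $f=\varepsilon\sin\Omega t$ whenever}
\begin{equation}\label{amp}
\varepsilon\Omega^2=\alpha\sqrt{1+\pi^2k^2/4},\qquad k=1,2,\dots
\end{equation}

\noindent{\it Proof.} In the sinusoidal case, (\ref{amp}) allows both $\varepsilon\Omega^2\sin\Omega t_*=\alpha$ and (\ref{res}), and then $g_2=\alpha\Omega^2>0$.

We solve backward from a late time and pass to a limit, as in Merle's construction of multisolitons \cite{merle}. Let $\ell=\mu^{-2}$. At time $t_{n_1}+\ell$ take $u$ to be $U_{z^0,\dot z^0,0}$, normalized to $\|u\|^2=2N$. At time $t_n+\ell$ denote the radiation amplitude by $\delta_n$ and write
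\[
(-1)^nz=z^0+X_n,\qquad (-1)^np=\dot z^0+R_n/\Theta .
\]
Introduce the constants
\[
a=\frac{4g_1}{\alpha^2\Theta},\qquad b_0=\frac{8g_2}{3\alpha^3\Theta^2},\qquad b=b_0+\frac{a^2}{2}=\frac{8(3g_1^2+\alpha g_2)}{3\alpha^4\Theta^2}>0,\qquad c_\mu=\frac{\pi^2}{12\mu^2},
\]
and the variables
\begin{gather*}
B_n=X_n^2+c_\mu+nX_nR_n,\qquad Y_n=X_n+(-1)^n\frac{aX_n^2}{4n},\qquad \Pi_n=n^2R_n-(-1)^n\frac a2B_n,\\
V_n=\tfrac12(\Pi_n-Y_n)^2+\tfrac12Y_n^2+\tfrac14bY_n^4 .
\end{gather*}
We prove by downward induction, for $n_0\le n\le n_1$, that
\begin{equation}\label{ind}
V_n\le A^4,\qquad |X_n|\le C_0A,\qquad |R_n|\le\frac{C_0A^2}{n^2},\qquad \delta_n\le\frac{C_1A}{\mu^2n}.
\end{equation}
The constants are chosen in this order: $C_0$ depending on $a$ and $b$, then $C_1$, then a large $A$, then any $\mu\ge A$, and finally $n_0$. None depends on $n_1$. Below, $O$ has constants independent of $A$ and $\mu$, while $O_*$ may depend on both. For $n\ge n_0$ a term $O_*(n^{-j-1})$ is $O(n^{-j})$. At $n=n_1$ the quantities $X_n,R_n,\delta_n$ are exponentially small, so (\ref{ind}) holds.

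\emph{One impact and one flight.} Assume (\ref{ind}) at $n$. Put $s=t-t_n$, and solve $\ddot Z=-g\tanh\mu Z$ on $|s|\le\ell$ with the data $(-1)^n(z,p)$ at $s=\ell$. Both $Z$ and $z^0$ have speed at least $v_n/2$, and $Z$ vanishes at $s=O(A/n)$. Since $|g|\le C|s|$,
\begin{equation}\label{gam}
\Gamma\le\frac{CA}{\mu^2n^2},\qquad \rho\le\frac{C\mu}{n},
\end{equation}
where the first constant does not depend on $C_1$. We also have $\tanh\mu Z-\sgn z^0=O_*(e^{-cn|s|})$. Hence $\dot Z-\dot z^0=O_*(n^{-2})$ throughout the interval, and
\[
Z=(-1)^nv_ns+X_n+O_*(n^{-2}+|s|^3).
\]
The increment of $\dot Z-\dot z^0$ from $s=-\ell$ to $s=\ell$ is $-\int g\,(\tanh\mu Z-\sgn z^0)\,ds$. With an error $O_*(n^{-4})$ we may replace $Z$ by its linear part and $g$ by $g_1s+g_2s^2/2$, and integrate over the whole line. Integration by parts gives
\[
\int\xi\,[\tanh\mu(\xi+X)-\sgn\xi]\,d\xi=-(X^2+c_\mu),\qquad
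\int\xi^2[\tanh\mu(\xi+X)-\sgn\xi]\,d\xi=\tfrac23(X^3+3c_\mu X).
\]
The increment therefore equals
\[
(-1)^n\frac{g_1(X_n^2+c_\mu)}{v_n^2}-\frac{g_2(X_n^3+3c_\mu X_n)}{3v_n^3}+O_*(n^{-4}).
\]

By (\ref{scaled}) and (\ref{gam}), the true soliton departs from $Z$ by $O(1/n)$ in position and by $O(A/n^3)$ in velocity. The bound on $\Gamma$ also gives the last inequality of (\ref{ind}) at $n-1$, provided $C_1$ is large. The preceding flight lasts $(n-1)\Theta-2\ell$. It adds a position error $O(\mu n\delta_n^2)=O(1/n)$, because $\mu\ge A$. Altogether,
\begin{align}
X_n-X_{n-1}&=(n-1)R_{n-1}+O(1/n),\label{r1}\\
R_n-R_{n-1}&=(-1)^n\frac{a(X_n^2+c_\mu)}{(n-\frac12)^2}-\frac{b_0X_n^3}{n^3}+O(A/n^3).\label{r2}
\end{align}

\emph{Removal of the alternating terms.} These relations imply $R_{n-1}=O_*(n^{-2})$, and they show that $X$ and $B$ change by $O_*(1/n)$ in one step. Using (\ref{r1}) in both factors of $X_{n-1}[X_{n-1}+(n-1)R_{n-1}]$ gives
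\[
B_{n-1}=X_n^2+c_\mu-nX_nR_{n-1}+O(A/n).
\]
Then (\ref{r2}) gives
\[
B_n+B_{n-1}=2(X_n^2+c_\mu)+(-1)^naX_n^3/n+O(A/n).
\]
We also have $B_n/n^2+B_{n-1}/(n-1)^2=(B_n+B_{n-1})/(n-\frac12)^2+O_*(n^{-4})$. Substituting in the definition of $\Pi$, we find
\[
\frac{\Pi_n}{n^2}-\frac{\Pi_{n-1}}{(n-1)^2}=-\frac{bX_n^3}{n^3}+O(A/n^3).
\]
Next, $(n-1)R_{n-1}=\Pi_n/n-(-1)^naX_n^2/(2n)+O(1/n)$. The alternating term here cancels the one coming from the definition of $Y$. Thus
\begin{equation}\label{duff}
Y_{n-1}=Y_n-\frac{\Pi_n+O(1)}{n},\qquad \Pi_{n-1}=\Pi_n+\frac{-2\Pi_n+bY_n^3+O(A)}{n}.
\end{equation}

\emph{Closing the induction.} In the variable $-\ln n$, the system (\ref{duff}) is a damped Duffing oscillator, and $V$ is its Lyapunov function. Indeed, $\partial V/\partial Y=O(A^3)$ and $\partial V/\partial\Pi=O(A^2)$, so
\[
V_{n-1}=V_n-\frac{\Pi_n^2+bY_n^4}{n}+O(A^3/n).
\]
Since $V\le\Pi^2+bY^4+C$, we obtain
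\[
V_{n-1}\le(1-1/n)V_n+CA^3/n\le A^4
\]
once $A\ge C$. This bounds $|Y_{n-1}|/A$ and $|\Pi_{n-1}|/A^2$ in terms of $b$ alone. Up to terms $O_*(1/n)$ we have $X=Y$ and $n^2|R|\le|\Pi|+|a|(X^2+1)/2$. The two middle inequalities of (\ref{ind}) follow at $n-1$, with $C_0=C_0(a,b)$. This completes the induction.

\emph{The limit.} Recall that $t_n\sim\Theta n^2/2$. By (\ref{equiv}) in flight, and by Theorem 1(b) at the impacts, the solutions just constructed satisfy (\ref{final}) on $[t_{n_0}+\ell,t_{n_1}]$, uniformly in $n_1$.

On bounded time intervals they are bounded in $L^\infty_tL^2\cap L^4_tL^\infty\cap L^2_tH^{1/2}_{\rm loc}$. Their time derivatives are bounded in $L^4_tH^{-2}_{\rm loc}$. By the Aubin-Lions and Arzel\`a-Ascoli theorems, as $n_1\to\infty$ a subsequence converges in $L^2_{\rm loc}(dt\,dy)$, and weakly in $L^2$ at each $t$. The sequence is also bounded in $L^6_{\rm loc}(dt\,dy)$, so the cubic term converges. The limit is therefore an odd solution of (\ref{main}) in the class of Sec.~II.

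The bound (\ref{final}) passes to the limit, because $(\zeta,\theta)$ ranges over a compact set and the norm is weakly lower semicontinuous. Letting $t\to\infty$ in (\ref{final}) shows that the conserved quantity $\|u\|^2$ equals $2N$. $\Box$

\medskip
Thus all but a fraction $O(1/t)$ of the atoms form one soliton, which stays within a bounded distance of the accelerating ball. For the sinusoidal mirror its energy per atom is asymptotic to $\pi k\alpha^2t/(2\Omega)$. With the values $\alpha=0.1$ and $\Omega=1.32$ used in \cite{source}, Theorem 2 covers all $\varepsilon>0.091$, and (\ref{amp}) gives $\varepsilon\approx0.107,\ 0.189,\ 0.276,\dots$ We have not computed how large the norm and the initial speed must be.

\section{Conclusions}

For an ideal mirror and fast impacts, the soliton bouncer has been reduced to equations of motion with proven errors. Their basis is the exact law (\ref{exact}) and an additive bound on the radiation. They show that inelastic impacts do not rule out true Fermi acceleration. A sinusoidal mirror can multiply the speed of a heavy soliton by $\exp(cN^{3/2})$ at every amplitude above the classical threshold, and can accelerate it forever at the amplitudes (\ref{amp}).

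Several questions remain open. The solution of Theorem 3 is constructed in $L^2$. Its approximants have finite energy and realize any finite number of impacts, but we have not shown that the radiation in the limit has finite energy. We do not claim that this solution is stable, or that acceleration lasts forever at other amplitudes. Slow impacts and penetrable barriers also lie outside the present estimates.

\begin{thebibliography}{99}
\bibitem{bongs} K. Bongs {\it et al.}, Phys. Rev. Lett. {\bf 83}, 3577 (1999).
\bibitem{nesv} V. V. Nesvizhevsky {\it et al.}, Nature {\bf 415}, 297 (2002).
\bibitem{fermi} E. Fermi, Phys. Rev. {\bf 75}, 1169 (1949).
\bibitem{pust} L. D. Pustyl'nikov, Russian Math. Surveys {\bf 50}, 145 (1995).
\bibitem{saif} F. Saif and P. Meystre, arXiv:quant-ph/0607131; F. Saif, K. Naseer, and M. Ayub, arXiv:1406.5696.
\bibitem{source} A. Benseghir, W. A. T. Wan Abdullah, B. B. Baizakov, and F. Kh. Abdullaev, {\it Matter wave soliton bouncer}, arXiv:1406.6777.
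\bibitem{kham} Kh. P. Khamrakulov, arXiv:1411.6104.
\bibitem{fgjs} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson, and I. M. Sigal, Commun. Math. Phys. {\bf 250}, 613 (2004).
\bibitem{hz} J. Holmer and M. Zworski, arXiv:0709.0478.
\bibitem{bm} D. Bambusi and A. Maspero, arXiv:1503.08608.
\bibitem{ass} W. K. Abou Salem and C. Sulem, arXiv:0806.2439.
\bibitem{hmz} J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. {\bf 274}, 187 (2007).
\bibitem{cornish} S. L. Cornish {\it et al.}, arXiv:0802.4362.
\bibitem{fujiwara} D. Fujiwara, Duke Math. J. {\bf 47}, 559 (1980).
\bibitem{carles} R. Carles, {\it Nonlinear Schr\"odinger equation with time dependent potential}, arXiv:0910.4893.
\bibitem{yajima} K. Yajima, {\it On smoothing property of Schr\"odinger propagators}, Lecture Notes in Math. {\bf 1450}, 20 (1990).
\bibitem{zs} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
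\bibitem{ft} L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{km} V. I. Karpman and E. M. Maslov, Sov. Phys. JETP {\bf 46}, 281 (1977); D. J. Kaup and A. C. Newell, Proc. R. Soc. A {\bf 361}, 413 (1978).
\bibitem{chen} H.-H. Chen and C.-S. Liu, Phys. Rev. Lett. {\bf 37}, 693 (1976).
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chaps. IV and VII.
\bibitem{mp} T. Mizumachi and D. Pelinovsky, arXiv:1011.5922.
\bibitem{kt} H. Koch and D. Tataru, arXiv:2008.13352.
\bibitem{weinstein} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).
\bibitem{glaeser} G. Glaeser, Ann. Inst. Fourier {\bf 13}, 203 (1963).
\bibitem{merle} F. Merle, Commun. Math. Phys. {\bf 129}, 223 (1990).
\end{thebibliography}
\end{document}
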